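\documentclass[10pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{recall}[lemma]{Recollection}
\newtheorem{setup}[lemma]{Setup}
\newtheorem{strategy}[lemma]{Strategy}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{notation}[lemma]{Notation}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\cc}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
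\newcommand{\HH}{\mathrm{H}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\ld}[1]{\check{#1}}
\newcommand{\dg}{\check{\mathfrak{g}}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\pw}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hk}{\mathrm{Hk}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\sh}{\mathrm{sh}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\res}{res}

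\title[A uniform spectral decomposition in rank one]{A uniform spectral decomposition for spheres and projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ben-Zvi--Sakellaridis--Venkatesh predict a spectral description of equivariant sheaves on the loop space of a spherical variety. Devalapurkar studied the seven families of affine homogeneous varieties of rank $1$ one at a time, under a sheaf-theoretic hypothesis. We give a short proof of his theorem which needs no such hypothesis and distinguishes only between roots of types T and G. The morphisms in the category are determined by one cohomology class on the affine Grassmannian. A change of basis replaces this class by an element of $\slt$, and what remains is classical invariant theory for $\SL_2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article proves the equivalence of categories in the local conjecture \cite[Conjecture 7.5.1]{bzsv} for the affine homogeneous spherical varieties of rank $1$ without roots of type N, in the form stated by Devalapurkar in \cite[\S 3.4]{dev}. The hypothesis of \cite[\S 3.5]{dev} (placidity, purity, evenness, and a comparison with topological loop spaces) is not assumed.

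\subsection{Geometrized spherical harmonics in rank one}

Let $X=G/H$ be one of the complex varieties in Table \ref{tab: main}, and let $\ld{G}$ be the split Langlands dual group of $G$ over $\QQ$. Geometric Satake attaches to $V\in\Rep(\ld{G})$ a perverse sheaf $\cS_V$ on the affine Grassmannian $\Gr_G$. These sheaves act by convolution on $G\pw{t}$-equivariant constructible sheaves on $X\ls{t}$ (see Appendix \ref{app}).

\begin{table}[h]
\centering\small
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Name & $X=G/H$ & Type & $m$ & $d$ & Degrees of $R'$\\
\hline
$A_n$ & $\PGL_{n+1}/\GL_n$ & T & $n$ & $2n$ & $2,4,\dots,2n-2$\\
$B_n$ & $\SO_{2n+1}/\SO_{2n}$ & T & $2n-1$ & $2n$ & $4,8,\dots,4n-4$\\
$C_n$ & $\Sp_{2n}/(\Sp_2\times\Sp_{2n-2})$ & T & $2n-1$ & $4n-4$ & $4;\ 4,8,\dots,4n-8$\\
$\mathrm{F}_4$ & $\mathrm{F}_4/\mathrm{Spin}_9$ & T & $11$ & $16$ & $4,8,12$\\
$\mathrm{G}_2$ & $\mathrm{G}_2/\SL_3$ & T & $5$ & $6$ & $4$\\
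$D_n$ & $\mathrm{PSO}_{2n}/\SO_{2n-1}$ & G & $n-1$ & & $4,8,\dots,4n-8$\\
$B_3'$ & $\SO_7/\mathrm{G}_2$ & G & $3$ & & $4$\\
\hline
\end{tabular}
\medskip
\caption{The rank one varieties. In the rows $C_n$ and $D_n$ we take $n\geq 2$. The last column lists the degrees of the generators of a polynomial ring $R'$; its spectrum is the ``normalization'' of \cite{dev}.}
\label{tab: main}
\end{table}

\begin{definition}
Let $\delta$ be the constant sheaf on $X\pw{t}$, extended by zero to $X\ls{t}$. The $\infty$-category $\Shv^{c,\Sat}_{G\pw{t}}(X\ls{t};\QQ)$ is the thick subcategory generated by the sheaves $\cS_V\star\delta$.
\end{definition}

\begin{construction}\label{cstr: Y}
Let $e,\bh,f$ be the standard basis of $\slt$, and let $U=\QQ\be_1\oplus\QQ\be_2$ be the standard representation, with $e\be_2=\be_1$. Grade $\SL_2$ by giving $e,\bh,f$ the degrees $2m,0,-2m$. Define a graded $\SL_2$-variety $\ld{Y}$ as follows.
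\begin{itemize}
\item In type T, $\ld{Y}=U\oplus U$ is the space of pairs of vectors $(v,w)$. The coordinates $v_1,v_2,w_1,w_2$ have degrees $0,\,2m,\,d-2m,\,d$. In \cite{dev} this is $T^\ast(d)\Aff^2(2m,0)$.
\item In type G, $\ld{Y}=\slt$. The coefficients of $e,\bh,f$ have degrees $0,\,2m,\,4m$. In \cite{dev} this is $\slt(2m-2m\rho)$.
\end{itemize}
The shearing $\sh^{1/2}$ regards these gradings as cohomological gradings with zero differential. Thus $\Perf(\sh^{1/2}(\ld{Y}/\SL_2\times\spec R'))$ is generated, as a thick subcategory, by the free modules $N\otimes\co$, where $N$ is a graded representation of $\SL_2$. Because $\SL_2$ is linearly reductive, these generators form a dg category with zero differential, in which
\begin{equation}\label{eq: spectral hom}
\Hom(N\otimes\co,N'\otimes\co)=\big(\Hom(N,N')\otimes\co(\ld{Y})\big)^{\SL_2}\otimes R'.
\end{equation}
\end{construction}

\begin{theorem}\label{thm: main}
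For each row of Table \ref{tab: main}, there are an embedding $\SL_2\subseteq\ld{G}$ and an equivalence of $\QQ$-linear $\infty$-categories
$$\Shv^{c,\Sat}_{G\pw{t}}(X\ls{t};\QQ)\simeq\Perf\big(\sh^{1/2}(\ld{Y}/\SL_2\times\spec R')\big)$$
which sends $\cS_V\star\delta$ to $V\otimes\co$. The graded stack $\ld{Y}/\SL_2\times\spec R'$ is isomorphic to $\ld{M}/\ld{G}$, where $\ld{M}$ is the dual variety of $X$ constructed in \cite[\S 4]{bzsv}.
\end{theorem}

As in \cite{dev}, the statement does not include compatibility with the action of the full derived Hecke category. We do not discuss the $\mathrm{ku}$-theoretic results of that article.

\begin{remark}[Earlier work]
Several rows have been studied by other methods. Chen--O'Brien \cite{co} treat the row $D_n$ using real affine Grassmannians. Chen--Devalapurkar--Macerato--Nadler \cite{cdmn} treat $\GL_{p+q}/(\GL_p\times\GL_q)$, including Hecke compatibility; for $p=1$ this is the $\GL$-version of the row $A_n$. The mirabolic and orthosymplectic Satake equivalences \cite{bfgt,bft} are closely related to the rows $A_n$, $B_n$, $D_n$. Chen--Yi \cite{cy} prove the relevant formality statement for all symmetric varieties.

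The reduction of the $\Ext$ groups to the inclusion $\Gr_H\subseteq\Gr_G$ appears in \cite[\S 8.4]{bzsv}. The resulting algebra was described as functions on an affine closure by Macerato \cite{mac} for Levi subgroups, and by Ginzburg \cite{gi3} for all connected reductive $H$, in terms of regular centralizers. Our Theorem \ref{thm: image} is an infinitesimal rank one form of Ginzburg's description, and we prove it directly by the cell-by-cell method of \cite{gi1}. The section $\kappa$ of \S\ref{subsec: kostant} is a version of the Kostant section of \cite{dev}, which in turn follows \cite{bf}. To our knowledge, the new ingredient is the normal form of \S\ref{sec: normal form}. It replaces both the case-by-case calculations and the identification of an affine closure.
\end{remark}

\subsection{The proof of Theorem \ref{thm: main}}

Let $R=\HH^\ast_H(\ast;\QQ)$. Both categories have a functor to graded $R$-modules: global sections on the left, and restriction along a section $\kappa:\spec R\to\ld{Y}\times\spec R'$ on the right. We show that, on generators, the two functors are faithful and have the same image.

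\begin{strategy}
Let $c\in R$ be the equivariant Euler class of the compact form of $X$ at its base point. It is zero in type G.
\begin{enumerate}
\item[(a)] One class $u\in\HH^{2m}_H(\Gr_G)$ accounts for the difference between the cohomology rings of $\Gr_G$ and $\Gr_H$. It acts on global sections as an element of $\dg\otimes R$. A linear map $\phi$ between global sections comes from a morphism of sheaves exactly when $\ad(u)^k\phi$ is divisible by $c^k$ for every $k\geq 1$ (Theorem \ref{thm: image}).
\item[(b)] After a change of basis, $u$ can be replaced in this condition by $e$ in type T, and by $e+qf$ in type G, where $q$ is a generator of $R$ (Theorem \ref{thm: normal form}).
\item[(c)] The same condition describes the covariants of $\SL_2$ on $\ld{Y}$ (Lemma \ref{lem: covariants}).
\end{enumerate}
Faithfulness also shows that a Galois automorphism acts on each $\Ext$ group by a scalar, and this gives formality (Proposition \ref{prop: formal}).
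\end{strategy}

\begin{example}
For $X=\PGL_2/\GG_m$ we have $R=\QQ[c]$ and $\ld{G}=\SL_2$. The vectors $a\in\Sym^j U\otimes R$ such that $c^k$ divides $e^ka$ for all $k$ form a free module on the elements $c^k\be_1^{j-k}\be_2^k$, for $0\leq k\leq j$. These are the values of the covariants $v^{j-k}w^k$ at $(v,w)=(\be_1,c\be_2)$.
\end{example}

\subsection{Notation}

\begin{notation}
Cohomology has rational coefficients and degrees are cohomological, so our degree $j$ is weight $-j$ in \cite{dev}. For a connected reductive group $L$, put $R_L=\HH^\ast_L(\ast)$. Thus $R=R_H$, and $\fr{m}\subseteq R$ denotes the ideal of elements of positive degree. Fix maximal tori $T_H\subseteq T$ of $H\subseteq G$ and a Borel subgroup of $G$ containing $T$. These give $\ld{\fr{t}}=\fr{t}^\ast\subseteq\ld{\fr{b}}\subseteq\dg$. Let $r$ be the rank of $G$ and $h$ its Coxeter number.

Every representation of $\ld{G}$ is graded by the cocharacter $2\rho$. In particular $\dg$ lies in degrees between $-(2h-2)$ and $2h-2$. We write $i:\Gr_H\to\Gr_G$ for the inclusion.
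\end{notation}

\section{Geometric Satake and global sections}

\subsection{Review of geometric Satake}

\begin{recall}\label{rec: tau}
Let $L$ be a connected reductive group. The Iwahori orbits pave $\Gr_L$ by affine cells, each containing one point $t^\mu$ with $\mu$ a cocharacter. Hence a class in $\HH^\ast_L(\Gr_L)$ is determined by its torus-equivariant restrictions to the points $t^\mu$. In particular, the left and right $R_L$-algebra structures on the cohomology of $\Hk_L=L\pw{t}\backslash L\ls{t}/L\pw{t}$ coincide.

An element $P\in R_L$ of degree $j$ gives a characteristic class of the tautological $L$-bundle on $\PP^1\times\Gr_L$. Integrating over $\PP^1$ gives a class $\tau(P)\in\HH^{j-2}_L(\Gr_L)$, natural in $L$. Its restriction to $t^\mu$ is the directional derivative $\partial_\mu P$, so $\tau$ obeys the chain rule. The nonequivariant cohomology of each component of $\Gr_L$ is the polynomial ring on the $\tau(P)$, where $P$ runs over the generators of $R_L$ of degree $>2$. Indeed, $\Gr_L\simeq\Omega^2BL$, and $BL$ is rationally a product of Eilenberg--MacLane spaces.
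\end{recall}

\begin{recall}\label{rec: satake}
We use four standard facts about the sheaves $\cS_V$.
\begin{enumerate}
\item[(a)] There is a graded tensor isomorphism $\HH^\ast(\Gr_G;\cS_V)\cong V$ \cite{mv}. For irreducible $V$, all stalks of $\cS_V$ lie in degrees of a single parity \cite{lus}.
\item[(b)] The functor $V\mapsto\HH^\ast_G(\Gr_G;\cS_V)$ is a tensor functor to graded free $R_G$-modules, and each $\tau(P)$, being primitive, acts on it as a derivation. Over $\QQ[\fr{t}]$ this functor has a tensor trivialization in which $\tau(P)$ is an element of $\ld{\fr{b}}\otimes\QQ[\fr{t}]$ with $\ld{\fr{t}}$-component $dP$. See \cite[Lemmas 2.2 and 2.4, Propositions 2.7 and 3.3, Remark 3.4]{yz}. The tensor structure is the cup product: this is defined along the whole fusion family, and at distinct points it is the K\"unneth map.
\item[(c)] The cohomology ring of the neutral component of $\Gr_G$ acts faithfully on $\bigoplus_V\HH^\ast(\Gr_G;\cS_V)$ \cite[Proposition 1.7.2]{gi2}.
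\item[(d)] The group $\HH^\ast(\Gr_G;\cS_V)$ surjects onto the stalk of $\cS_V$ at each $t^\mu$ \cite{gi1}. Briefly, a conjugate of loop rotation contracts an open neighborhood onto $t^\mu$. So $\HH^j$ of that neighborhood is the stalk, and has weights $\leq j$. The obstruction to extending a class lies in $\HH^{j+1}$ with supports in the complement, which has weights $\geq j+1$.
\end{enumerate}
\end{recall}

\subsection{Spherical varieties of rank one}

We first record the facts which we need from the list of varieties. Write $x_j$ for the usual coordinates on $\fr{t}$, and $\sigma_j$ for the elementary symmetric functions of their squares.

\begin{setup}[Type T]\label{setup: T}
Here $T_H=T$ and $m=h-1$. Let $c\in R$ be the product of those positive roots of $G$ which are not roots of $H$. Up to scalars it is as follows.
$$\begin{array}{|c|c|c|}
\hline
\text{Name} & \text{Homotopy type of }X & c\\
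\hline
A_n & \cc P^n & \prod_{j\leq n}(x_j-x_{n+1})\\
B_n & S^{2n} & x_1\cdots x_n\\
C_n & \mathbf{H}P^{n-1} & \prod_{j\geq 2}(x_j^2-x_1^2)\\
\mathrm{F}_4 & \OO P^2 & \prod(x_1\pm x_2\pm x_3\pm x_4)=(\sigma_1^2-4\sigma_2)^2-64\sigma_4\\
\mathrm{G}_2 & S^6 & x_1x_2x_3,\ \text{ where }x_1+x_2+x_3=0\\
\hline
\end{array}$$
By inspection:
\begin{enumerate}
\item[(T1)] $c$ has degree $d$ and is a polynomial generator: $R=R'[c]$, with $R'$ as in Table \ref{tab: main}. All generators of $R$ have degree $<2h$.
\item[(T2)] The roots dividing $c$ are short, so their coroots are long roots of $\ld{G}$. (In type $A$ every root counts as both.)
\item[(T3)] The highest short root of $G$ is a primitive character of $T$.
\end{enumerate}
\end{setup}

\begin{setup}[Type G]\label{setup: G}
Here $X$ is homotopy equivalent to $\mathbf{R}P^{2m+1}$, and we put $c=0$. We have $R=R_G/(P)$ for a generator $P$ of degree $2m+2$, and $T_H$ is the kernel of a character $\gamma$. Along $\fr{t}_H$ we have $dP=\varepsilon\gamma$, with the following values.
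$$\begin{array}{|c|c|c|c|}
\hline
\text{Name} & P & \gamma & \varepsilon\\
\hline
D_n & x_1\cdots x_n & 2x_n & \frac12x_1\cdots x_{n-1}\\
B_3' & \prod(x_1\pm x_2\pm x_3)=\sigma_1^2-4\sigma_2 & x_1+x_2+x_3 & 8x_1x_2x_3\\
\hline
\end{array}$$
By inspection:
\begin{enumerate}
\item[(G1)] $q=\varepsilon^2$ has degree $4m$ and is a polynomial generator: $R=R'[q]$, with $R'$ as in Table \ref{tab: main}. Moreover $h-1<3m$.
\item[(G2)] $\gamma$ is primitive, and its pairing with any coroot is $0$ or $\pm2$. No root of $G$ vanishes on $\fr{t}_H$.
\end{enumerate}
\end{setup}

\begin{construction}\label{cstr: u}
We define a class $u\in\HH^{2m}_H(\Gr_G)$. In type G, set $u=\tau(P)$.

In type T, let $p_1,\dots,p_r$ generate $R_G$, with $p_r$ of degree $2h$. The Jacobian of the basic invariants of a Weyl group is a nonzero multiple of the product of the positive roots. So the Jacobian determinant of $R_G\to R$ is a nonzero multiple of $c$. Since $c\in\fr{m}\setminus\fr{m}^2$, the Jacobian matrix has corank exactly $1$ at the origin. Also $p_r\in\fr{m}^2$, by (T1). Therefore $R=\QQ[p_1,\dots,p_{r-1},x]$ for some homogeneous $x$. In these coordinates, after rescaling $p_r$, we have $\partial p_r/\partial x=c$. Set
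$$u=\tau(p_r)-\sum_{j<r}\frac{\partial p_r}{\partial p_j}\,\tau(p_j).$$
Then $u\equiv\tau(p_r)$ modulo $\fr{m}$, and the chain rule on $\Gr_H$ gives $i^\ast u=c\,\tau(x)$.
\end{construction}

\begin{lemma}\label{lem: coh GrH}
On any finite union of components of $\Gr_H$, the nonequivariant cohomology ring is generated by the image of $\HH^\ast(\Gr_G)$ together with, in type T, the class $\tau(x)$.
\end{lemma}
\begin{proof}
The ring $R$ is generated by $R_G$ together with, in type T, the element $x$. So Recollection \ref{rec: tau} proves the claim on each component, and it remains to separate the components. The kernel of $\pi_1(H)\to\pi_1(G)$ is $\pi_2(X)$. If this vanishes, the components are separated by $\HH^0(\Gr_G)$. Otherwise $X\simeq\cc P^n$ and $H\cong\GL_n$. Then $x$ is a nonzero multiple of the first Chern class, and $\tau(x)$ is a locally constant function which separates the components.
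\end{proof}

\subsection{The image of global sections}

Put
$$\omega(V)=\HH^\ast_G(\Gr_G;\cS_V)\otimes_{R_G}R=\HH^\ast_H(\Gr_G;\cS_V).$$
By Recollection \ref{rec: satake}(b), this is a tensor functor to graded free $R$-modules on which $u$ acts as a derivation. Define
\begin{equation}\label{eq: Lambda}
\Lambda(V)=\{a\in\omega(V)\ :\ u^ka\in c^k\omega(V)\text{ for all }k\geq1\}.
\end{equation}
In type G this is the kernel of $u$.

Let $\Gamma(\cf)=\HH^\ast_{G\pw{t}}(X\ls{t};\cf)$. Since $\HH^\ast_G(\Gr_G;\cS_V)$ is free over $R_G$, the Leray--Hirsch theorem shows that cup product is an isomorphism
\begin{equation}\label{eq: kunneth}
\HH^\ast_G(\Gr_G;\cS_V)\otimes_{R_G}\Gamma(\cf)\xrightarrow{\ \sim\ }\Gamma(\cS_V\star\cf).
\end{equation}
It is natural in $\cf$ and associative in $V$. We have $\Gamma(\delta)=R$, and hence $\Gamma(\cS_V\star\delta)=\omega(V)$.

\begin{theorem}\label{thm: image}
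For $V,V'\in\Rep(\ld{G})$, the functor $\Gamma$ is injective on $\Ext^\ast(\cS_V\star\delta,\cS_{V'}\star\delta)$. Its image is the submodule
$$\Lambda(\Hom(V,V'))\subseteq\omega(\Hom(V,V'))=\Hom_R(\omega(V),\omega(V')).$$
\end{theorem}

We begin with the restriction map $\res:\omega(V)\to M(V):=\HH^\ast_H(\Gr_H;i^\ast\cS_V)$.

\begin{lemma}\label{lem: generation}
The $R$-module $M(V)$ is free of finite rank. In type G the map $\res$ is surjective. In type T we have $M(V)=\sum_{k\geq0}\tau(x)^k\res(\omega(V))$.
\end{lemma}
\begin{proof}
Assume that $V$ is irreducible, and put $\cf=i^\ast\cS_V$. Choose Iwahori cells $C_1,\dots,C_l$ of $\Gr_H$ which cover the support of $\cf$, and such that each $Z_k=C_1\cup\dots\cup C_k$ is closed. The complex $\cf$ is constant on $C_k$. Therefore $\HH^\ast_c(C_k;\cf)$ is the tensor product of a stalk of $\cS_V$ with the generator $\eta_k$ of $\HH^\ast_c(C_k)$, which has even degree. All these groups lie in one parity, so we have short exact sequences
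$$0\to\HH^\ast_c(C_k;\cf)\to\HH^\ast(Z_k;\cf)\to\HH^\ast(Z_{k-1};\cf)\to0.$$
Thus $\HH^\ast(\Gr_H;\cf)$ lies in one parity. It follows that $M(V)$ is free and that $M(V)/\fr{m}M(V)=\HH^\ast(\Gr_H;\cf)$.

The image of $\eta_k$ in $\HH^\ast(Z_k)$ extends to a class on $\Gr_H$. By Recollection \ref{rec: satake}(d), its products with the classes in $\HH^\ast(\Gr_G;\cS_V)$ fill out the left-hand term of the sequence. By induction on $k$, the image of $\HH^\ast(\Gr_G;\cS_V)$ generates $\HH^\ast(\Gr_H;\cf)$ as a module over $\HH^\ast(\Gr_H)$. This image is stable under $\HH^\ast(\Gr_G)$. Now apply Lemma \ref{lem: coh GrH} and the graded Nakayama lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: image}]
Convolution with $\cS_{V'}$ has convolution with $\cS_{V'^\ast}$ as an adjoint, and \eqref{eq: kunneth} carries this adjunction to the duality between $\omega(V')$ and $\omega(V'^\ast)$. So we may assume that $V'$ is trivial.

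Let $\iota:X\pw{t}\to X\ls{t}$ be the inclusion. The group $G\pw{t}$ acts transitively on $X\pw{t}$ with stabilizer $H\pw{t}$. Hence $\cS_V\star\delta$ is the pushforward of $\cS_V$ along $G\pw{t}\backslash G\ls{t}/H\pw{t}\to G\pw{t}\backslash X\ls{t}$, and the base change of this map along $\iota$ is $\Hk_H\to BH\pw{t}$. By proper base change, $\iota^\ast(\cS_V\star\delta)$ is a complex on $BH\pw{t}$ with cohomology $M(V)$. Since $M(V)$ is free, this complex is a sum of shifted constant sheaves. Adjunction now gives
$$\Ext^\ast(\cS_V\star\delta,\delta)=\Hom_R(M(V),R),$$
and $\Gamma$ sends a functional $\psi$ to $\psi\circ\res$. (The identification with $\res$ uses that the two $R$-structures on $\Hk_H$ agree.)

Let $\KK$ be the fraction field of $\QQ[\fr{t}_H]$. No root of $G$ vanishes on $\fr{t}_H$, so the $T_H$-fixed points of $\Gr_G$ are the points $t^\mu$. By the localization theorem, $\omega(V)\otimes_R\KK$ is the direct sum of the localized equivariant stalks at these points. The map $\res$ becomes the projection onto the summands for which $\mu$ is a cocharacter of $T_H$. In particular $\res$ is generically surjective, so $\psi\mapsto\psi\circ\res$ is injective.

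In type T, the map $\res$ is generically an isomorphism, and it carries $u/c$ to $\tau(x)$. Lemma \ref{lem: generation} identifies $M(V)$ with $\sum_k(u/c)^k\omega(V)$. So a functional $\phi:\omega(V)\to R$ extends to $M(V)$ exactly when $c^k$ divides $\phi\circ u^k$ for all $k$.

In type G, the class $u$ acts on the summand at $t^\mu$ by the scalar $\varepsilon\langle\gamma,\mu\rangle$. So the kernel of $\res$ is generically the image of $u$. Since $\res$ is surjective and $R$ is torsion-free, $\phi$ factors through $M(V)$ exactly when $\phi\circ u=0$.

Finally, $u$ acts on $\omega(V^\ast)=\Hom_R(\omega(V),R)$ by $\phi\mapsto-\phi\circ u$. So in both types the condition says that $\phi\in\Lambda(V^\ast)$.
\end{proof}

\section{Analysis of the two types}\label{sec: normal form}

\subsection{Summary}

\begin{theorem}\label{thm: normal form}
There are an embedding $\SL_2\subseteq\ld{G}$, for which $e,\bh,f\in\dg$ have degrees $2m,0,-2m$, and a graded tensor isomorphism $\omega(V)\cong V\otimes R$, such that for all $V$
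$$\Lambda(V)=\begin{cases}\{a\in V\otimes R\ :\ e^ka\in V\otimes c^kR\text{ for all }k\geq1\} & \text{in type T,}\\ \{a\in V\otimes R\ :\ (e+qf)a=0\} & \text{in type G.}\end{cases}$$
\end{theorem}

All changes of basis come from the following graded version of Hensel's lemma.

\begin{lemma}\label{lem: hensel}
Let $A$ be a polynomial $\QQ$-algebra on generators of positive degree, and let $Z\to\spec A$ be a smooth affine $\GG_m$-equivariant morphism. Then every $\GG_m$-fixed $\QQ$-point of $Z$ over the origin extends to an equivariant section.
\end{lemma}
\begin{proof}
Suppose given an equivariant section over $A/A_{>j}$. By smoothness, its lifts to $A/A_{>j+1}$ form a nonempty affine space. The group $\GG_m$ acts on it by affine transformations, and so has a fixed point. In the limit we obtain a graded homomorphism $\co(Z)\to A$, because the image of each homogeneous function stabilizes.
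\end{proof}

Apply this first to the $\ld{G}$-torsor of tensor isomorphisms $V\otimes R\cong\omega(V)$, with the fixed point given by Recollection \ref{rec: satake}(a). We obtain a graded tensor trivialization of $\omega$. The derivation $u$ becomes an element of $\dg\otimes R$ of degree $2m$. We remain free to change the trivialization, and the lemma has the following consequence.

\begin{lemma}\label{lem: straighten}
Let $y$ be a tuple of homogeneous elements of $\dg\otimes R'$ whose values at all points of $\spec R'$ lie in one $\ld{G}$-orbit. Then some graded change of trivialization replaces $y$ by its value $y(0)$ at the origin.
\end{lemma}
\begin{proof}
The scheme $\{g\in\ld{G}_{R'}:\Ad_g\,y(0)=y\}$ is a base change of the orbit map, so it is smooth over $R'$. It is stable under $\GG_m$, which acts on $\ld{G}$ by conjugation through $2\rho$. Apply Lemma \ref{lem: hensel} to the point $g=1$.
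\end{proof}

\subsection{Type T}

Let $\OO\subseteq\dg$ be the orbit of the long root vectors. Its closure is $\OO\cup\{0\}$. Fix a positive root $\alpha$ dividing $c$, and let $D$ be the localization of $\QQ[\fr{t}]$ at the prime $(\alpha)$. This is a discrete valuation ring with uniformizer $c$. Since $c$ is prime in $R$, the ring $R'=R/c$ embeds in $D/c$.

\begin{lemma}\label{lem: wall}
Over $D$ we can write $u=cs+n$ with $s,n\in\dg\otimes D$, where $[s,n]\in Dn$ and $n$ is $\ld{G}(D)$-conjugate to a multiple of a long root vector.
\end{lemma}
\begin{proof}
The claim is invariant under $\ld{G}(D)$, so we may use the trivialization of Recollection \ref{rec: satake}(b). Let $p\in R_G$ be the Killing form. Then $u$ and $z=\tau(p)$ are commuting elements of $\ld{\fr{b}}\otimes D$, with $\ld{\fr{t}}$-components $c\,dx$ and $dp$.

For a positive root $\beta$, the element $dp$ acts on the root space $\dg_{\ld{\beta}}$ by a nonzero multiple of $\beta$. This is a unit of $D$ unless $\beta=\alpha$. Conjugating by root subgroups in order of increasing height, we can therefore arrange that $z\in(\ld{\fr{t}}\oplus\dg_{\ld{\alpha}})\otimes D$. This does not change $\ld{\fr{t}}$-components.

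Now $\ad z$ preserves both $\ld{\fr{t}}\oplus\dg_{\ld{\alpha}}$ and the sum of the other positive root spaces. On the latter it is triangular with nonzero diagonal entries, hence injective. Thus $u=c\,dx+n$ with $n\in\dg_{\ld{\alpha}}\otimes D$. The root $\ld{\alpha}$ is long by (T2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: normal form} in type T]
The value $e:=u(0)\in\dg$ is the action of $\tau(p_r)$, which is nonzero by Recollections \ref{rec: tau} and \ref{rec: satake}(c). It has degree $2h-2$, so it is a highest root vector. Take the $\SL_2$ attached to the highest root of $\ld{G}$. It embeds in $\ld{G}$ by (T3).

By Lemma \ref{lem: wall}, the reduction of $u$ modulo $c$ takes values in $\OO\cup\{0\}$ at the generic point of $\spec R'$, and hence everywhere. Its coefficient of $e$ has degree zero, so is identically $1$. Thus it takes values in $\OO$. By Lemma \ref{lem: straighten} we may assume that
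$$u=e+c\xi,\qquad\xi\in\dg\otimes R.$$

It remains to show that $\xi$ does not affect \eqref{eq: Lambda}. Let $\fr{p}=\{y\in\dg:[y,e]\in\QQ e\}$, and consider the Lie algebra
$$\fr{a}=\fr{p}\otimes R+\dg\otimes cR.$$
Since $e$ is a highest root vector, $[\dg,e]\subseteq\ld{\fr{b}}\subseteq\fr{p}$. We claim that $\xi\in\fr{a}$. In the notation of Lemma \ref{lem: wall}, $n$ is a $D$-point of $\OO$ congruent to $e$ modulo $c$, and $\xi=s+(n-e)/c$. Modulo $c$, the first term lies in $\fr{p}$ because $[s,n]\in Dn$. The second is a tangent vector to $\OO$ at $e$, so it lies in $[\dg,e]\subseteq\fr{p}$. This proves the claim.

The inclusion $[\dg,e]\subseteq\fr{p}$ also gives $[\fr{a},e/c]\subseteq\fr{a}+R\cdot e/c$. Therefore
$$\fr{l}:=\fr{a}+R\cdot e/c=\fr{a}+R\cdot u/c$$
is a Lie subalgebra of $\dg\otimes R[c^{-1}]$. Let $y$ be either $e/c$ or $u/c$. By moving $y$ to the right, any product of elements of $\fr{l}$ can be written as $\sum_kb_ky^k$, with each $b_k$ in the associative $R$-algebra generated by $\fr{a}$. That algebra preserves $V\otimes R$. Hence a vector $a$ satisfies $y^ka\in V\otimes R$ for all $k\geq 0$ exactly when the $\fr{l}$-module generated by $a$ lies in $V\otimes R$. The latter condition is the same for both choices of $y$.
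\end{proof}

\subsection{Type G}

\begin{proof}[Proof of Theorem \ref{thm: normal form} in type G]
Expand $u$ in powers of $q$, with coefficients in $\dg\otimes R'$. The coefficient of $q^k$ has degree $2m-4mk$. For $k\geq2$ this is less than $-(2h-2)$ by (G1), so the coefficient vanishes. Thus
$$u=e+qf$$
for some $e,f\in\dg\otimes R'$ of degrees $2m$ and $-2m$. Put $\bh=[e,f]$. We claim that $(e,\bh,f)$ is an $\slt$-triple.

We saw in the proof of Theorem \ref{thm: image} that $u$ is semisimple over $\KK$. By Recollection \ref{rec: satake}(b), it is conjugate to an element of $\ld{\fr{b}}\otimes\KK$ with $\ld{\fr{t}}$-component $\varepsilon\gamma$. So $u/\varepsilon=\Ad_g\gamma$ for some $g\in\ld{G}(\overline{\KK})$. By (G2), $(\ad u)^2$ acts by $4q$ on the image of $\ad u$.

Extend the derivation $\partial=\partial/\partial q$ of $R'[q]$ to $\overline{\KK}$. Then
$$\frac{qf-e}{2\varepsilon^3}=\partial(u/\varepsilon)=[\partial g\cdot g^{-1},\,u/\varepsilon],$$
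so $qf-e$ lies in the image of $\ad u$. Since $[u,qf-e]=2q\bh$, we obtain
$$4q\,(qf-e)=[u,2q\bh]=2q\,\big([e,\bh]+q[f,\bh]\big).$$
Comparing coefficients of powers of $q$ gives $[\bh,e]=2e$ and $[\bh,f]=-2f$, as claimed.

Since $\HH^1(\slt;\dg)=0$ for every homomorphism $\slt\to\dg$, a connected family of such homomorphisms stays in one $\ld{G}$-orbit. By Lemma \ref{lem: straighten} we may assume that $e,\bh,f\in\dg$. Finally, $(e+qf)/\varepsilon$ is conjugate both to $\bh$ and to $\gamma$. Since $\gamma$ is a primitive cocharacter of $\ld{T}$, the resulting map $\SL_2\to\ld{G}$ is injective.
\end{proof}

\section{The spectral side}

\subsection{The Kostant section}\label{subsec: kostant}

Define $\kappa:\Aff^1\to\ld{Y}$ by $\kappa(c)=(\be_1,c\be_2)$ in type T, and by $\kappa(q)=e+qf$ in type G. It respects the gradings of Construction \ref{cstr: Y}.

\begin{lemma}\label{lem: covariants}
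For any representation $N$ of $\SL_2$, restriction along $\kappa$ maps $(N\otimes\co(\ld{Y}))^{\SL_2}$ isomorphically onto
$$\begin{cases}\{a\in N[c]\ :\ e^ka\in c^kN[c]\text{ for all }k\geq1\} & \text{in type T,}\\ \{a\in N[q]\ :\ (e+qf)a=0\} & \text{in type G.}\end{cases}$$
\end{lemma}
\begin{proof}
We may take $N=\Sym^jU$. In type T, the Cauchy formula shows that the covariants form a free module over $\QQ[\det(v,w)]$ with basis $v^{j-k}w^k$, for $0\leq k\leq j$. Restriction sends $\det(v,w)$ to $c$, and sends this basis to $c^k\be_1^{j-k}\be_2^k$. The latter vectors form a basis of the stated module, because $e^l(\be_1^{j-k}\be_2^k)$ is nonzero exactly for $l\leq k$.

In type G, the theory of spherical harmonics gives $\co(\slt)=\QQ[\det]\otimes\bigoplus_l\Sym^{2l}U$. So there are no covariants for odd $j$. For $j=2l$ they form a free $\QQ[\det]$-module on the $l$th power map $\slt\cong\Sym^2U\to\Sym^{2l}U$. Restriction sends $\det$ to $-q$, and sends this generator to a nonzero multiple of $(\be_1^2-q\be_2^2)^l$. The element $e+qf$ is generically regular semisimple, so its kernel has rank $0$ for odd $j$ and rank $1$ for even $j$. The vector $(\be_1^2-q\be_2^2)^l$ lies in the kernel and has a coefficient equal to $1$, so it generates the kernel.
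\end{proof}

\begin{remark}
The criterion of \cite[\S 3.6]{dev} expresses these modules as invariants under a group scheme, which in type T is the non-flat group scheme $\spec R[b]/(bc)$ acting by $\exp(be)$. Invariance under it imposes only the condition $k=1$ above. The other conditions are needed: the vector $c\,\be_2^2$ satisfies the condition for $k=1$ but not the one for $k=2$. For this reason we do not use that criterion.
\end{remark}

\subsection{Comparison with Whittaker induction}

\begin{recall}
In each row of Table \ref{tab: main}, the dual group $\ld{G}_X$ is $\SL_2$. It commutes with the Arthur $\SL_2$, which is principal in the dual of the Levi subgroup $L(X)$; see \cite{ks}. By \cite[\S\S 3.4.8 and 4.5]{bzsv}, we have $\ld{M}=\ld{G}\times^{\ld{G}_X}V_X$. Here $V_X$ is the direct sum of a representation $S_X$, placed in degree $1$, and the highest weight vectors of the Arthur $\SL_2$ in $\dg/\dg_X$. A copy of the $j$-dimensional irreducible representation $[j]$ of the Arthur $\SL_2$ contributes in degree $j+1$.

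The representation $S_X$ comes from the colors of even sphere type. It is $U\oplus U$ for $A_1=B_1$. It is $U$ for the other even spheres, namely $B_n$ with $n\geq2$, $C_2$, and $\mathrm{G}_2$. It is zero in all other cases.
\end{recall}

\begin{prop}\label{prop: bzsv}
There is an isomorphism of graded stacks $\ld{M}/\ld{G}\cong\ld{Y}/\SL_2\times\spec R'$.
\end{prop}
\begin{proof}
We decompose $S_X\oplus\dg/\dg_X$, writing $U\otimes[0]$ for a copy of $U$ in $S_X$. The second column below describes the embedding of the two commuting copies of $\SL_2$ by its effect on the smallest representation of $\dg$ (the vector representation in the orthogonal cases).
{\small
$$\begin{array}{|c|c|c|c|}
\hline
 & \text{Embedding} & \text{Nontrivial part} & \ld{G}_X\text{-invariant part}\\
\hline
A_n & U\oplus[n-1] & U\otimes([n-1]\oplus[n-1]) & [1],[3],\dots,[2n-3]\\
B_n & U\oplus[2n-2] & U\otimes([2n-2]\oplus[0]) & [3],[7],\dots,[4n-5]\\
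C_n & U\otimes[2]\oplus[2n-3] & U\otimes([2n-2]\oplus[2n-4]) & [3];\ [3],[7],\dots,[4n-9]\\
\mathrm{F}_4 & U\otimes[6]\oplus[9]\oplus[5] & U\otimes([10]\oplus[4]) & [3],[7],[11]\\
\mathrm{G}_2 & U\otimes[2]\oplus[3] & U\otimes([4]\oplus[0]) & [3]\\
D_n & \slt\oplus[2n-3] & \slt\otimes[2n-3] & [3],[7],\dots,[4n-9]\\
B_3' & U\otimes[3] & \slt\otimes[5] & [3]\\
\hline
\end{array}$$}%
In the classical rows, the last two columns follow from the Clebsch--Gordan rule. (When $n=1$ in the row $A_n$, or $n=1$ in the row $B_n$, the summand $[0]$ of the second column is zero.) In the exceptional rows they follow from
$$\fr{f}_4=\slt\oplus\fr{sp}_6\oplus(U\otimes{\textstyle\bigwedge^3_0}\,\QQ^6),\qquad\fr{g}_2=\slt\oplus\slt\oplus(U\otimes[4]).$$
In every row the invariant part gives the degrees of $R'$. The nontrivial part gives two copies of $U$, in degrees $m$ and $d-m$, in type T. It gives one copy of $\slt$, in degree $2m$, in type G. Twisting this grading by the cocharacter $m\bh$ of $\SL_2$ yields the grading of Construction \ref{cstr: Y}. Such a twist does not change the graded quotient stack.
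\end{proof}

\subsection{The equivalence}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Choose $\SL_2\subseteq\ld{G}$ and the trivialization of $\omega$ as in Theorem \ref{thm: normal form}. Each $V\in\Rep(\ld{G})$ is then a graded representation of $\SL_2$. Theorems \ref{thm: image} and \ref{thm: normal form}, together with \eqref{eq: spectral hom} and Lemma \ref{lem: covariants}, give graded isomorphisms
$$\Ext^\ast(\cS_V\star\delta,\cS_{V'}\star\delta)\xrightarrow{\ \Gamma\ }\Lambda(\Hom(V,V'))\xleftarrow{\ \kappa^\ast\ }\Hom(V\otimes\co,V'\otimes\co).$$
Both are induced by functors to graded $R$-modules, so they respect composition. By Proposition \ref{prop: formal}, the dg category spanned by the $\cS_V\star\delta$, for irreducible $V$, is therefore equivalent to the one spanned by the $V\otimes\co$.

The first family generates $\Shv^{c,\Sat}_{G\pw{t}}(X\ls{t};\QQ)$ by definition. The second generates the spectral category: since $\SL_2\to\ld{G}$ is a closed embedding, every irreducible graded representation of $\SL_2$ is, up to shift, a summand of some $V$. Passing to perfect modules over the two dg categories gives the equivalence. The last assertion of the theorem is Proposition \ref{prop: bzsv}.
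\end{proof}

\appendix

\section{Sheaves on loop spaces}\label{app}

\subsection{The category}

\begin{construction}
Embed $X$ as a closed $G$-stable subvariety of a representation. The loops with poles of order at most $j$ form an affine scheme $X^j$. It is an inverse limit of affine $G\pw{t}$-schemes $X^j_n$ of finite type, on each of which the action factors through a group of jets. Take the colimit over $n$, under $\ast$-pullback, of the bounded constructible equivariant derived $\infty$-categories of the $X^j_n$. Then take the colimit over $j$, under pushforward along the finitely presented closed embeddings $X^j\subseteq X^{j+1}$. The result does not depend on the presentation. Convolution with $\cS_V$ is pushforward along a finitely presented proper map, so it is defined at a finite stage and satisfies base change.

For a placid presentation the transition maps are smooth, and their $\ast$- and $!$-pullbacks differ by shifts. In that case we recover the category of \cite[Appendix A]{dev}. We never use placidity, since we only need $\ast$-pullback and proper pushforward.
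\end{construction}

\subsection{Formality}

For a dominant coweight $\lambda$, let $\IC_\lambda$ be the shift of $\cS_{V_\lambda}$ which is $\QQ$ in degree zero on the open orbit of its support.

\begin{prop}\label{prop: formal}
The full dg subcategory $\cB$ spanned by the objects $\IC_\lambda\star\delta$ is formal over $\QQ$.
\end{prop}

The following criterion is standard. It goes back to Sullivan \cite{sul} and Deligne \cite{del}, and the descent step is due to Kaledin and Lunts \cite{lun}; see also \cite{emp}. We include the argument.

\begin{lemma}\label{lem: formality criterion}
Let $\cB$ be a small dg category over $\QQ$, let $k$ be a field containing $\QQ$, and let $s\in k^\times$ have infinite order. Suppose that $\cB\otimes k$ has an autoequivalence which fixes the objects and acts by $s^j$ on morphisms of degree $j$ in cohomology. Then $\cB$ is formal.
\end{lemma}
\begin{proof}
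Choose a minimal $A_\infty$-model of $\cB$. This is a coderivation $\mu=\mu_2+\mu_3+\cdots$ of the bar construction on $\HH^\ast\cB$. Let $E$ be the coderivation which multiplies a tensor by the sum of the cohomological degrees of its factors. For the adjoint action of $E$, the component $\mu_j$ has weight $2-j$. The arity $j$ component of an automorphism, or of a coderivation of degree zero, has weight $1-j$.

The autoequivalence gives an automorphism $F$ over $k$ which commutes with $\mu$ and has linear part $s^E$. Since $s^{1-j}\neq1$ for $j\geq2$, we can remove its higher components by conjugation, one arity at a time. Thus $F=\Phi s^E\Phi^{-1}$, where the linear part of $\Phi$ is the identity. Then $\Phi^{-1}\mu\Phi$ commutes with $s^E$, and hence with $E$. So $E'=\Phi E\Phi^{-1}$ is a coderivation with linear part $E$ which commutes with $\mu$.

These conditions on $E'$ are linear equations with rational coefficients. Applying a $\QQ$-linear retraction $k\to\QQ$ to its components, we may assume that $E'$ is defined over $\QQ$. Since $1-j\neq0$ for $j\geq2$, the same induction conjugates $E'$ to $E$ over $\QQ$. In the new coordinates $\mu$ commutes with $E$, which means that $\mu=\mu_2$.
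\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: formal}]
By the comparison theorem \cite[\S 6.1]{bbd}, applied at finite stages, $\cB\otimes\QQ_\ell$ is the corresponding category of \'etale sheaves. The groups $H\subseteq G$ have split forms over $\QQ$, so our spaces and the \'etale sheaves $\IC_\lambda\star\delta$ are defined over $\QQ$. Hence any automorphism $\sigma$ of the field $\cc$ gives an autoequivalence of $\cB\otimes\QQ_\ell$ which fixes the objects and is compatible with $\Gamma$. Choose $s\in\Z_\ell^\times$ of infinite order, and choose $\sigma$ with cyclotomic character $s^{-2}$.

Let $Z$ be a Bott--Samelson resolution of the support of $\IC_\lambda$. It is paved by $T$-stable affine cells defined over $\QQ$, so $\sigma$ acts on $\HH^j_T(Z;\QQ_\ell)$ by $s^j$. By the decomposition theorem, $\HH^j_T(\Gr_G;\IC_\lambda)$ is a subquotient of this group. This subquotient is $\sigma$-stable, since it is cut out by the perverse filtration and the decomposition by supports. It follows from \eqref{eq: kunneth} that $\sigma$ acts by $s^j$ on the degree $j$ part of $\Gamma(\IC_\lambda\star\delta)$. By Theorem \ref{thm: image}, $\Gamma$ is faithful on $\HH^\ast\cB$, so $\sigma$ acts by $s^j$ on morphisms of degree $j$. Now apply Lemma \ref{lem: formality criterion}.
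\end{proof}

\end{document}
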